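\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{cite}

\numberwithin{equation}{section}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Cubic-quintic NLS]{Cubic-quintic NLS: a short proof of scattering\\ beyond the virial threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Murphy, and Visan proved that the three-dimensional cubic-quintic NLS scatters on a region of the mass-energy plane extending past the region of positive virial. We give a simpler proof, which also recovers the earlier scattering theorem of Killip, Oh, Pocovnicu, and Visan. It uses no profile decomposition and no classification of the functions with zero virial. The minimal counterexample is found by direct minimization among solutions without incoming radiation.
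\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behavior of solutions to
\begin{equation}\label{nls}
i\partial_t u+\Delta u=F(u):=-|u|^2u+|u|^4u,\qquad u(0)\in H^1(\R^3).
\end{equation}
Zhang \cite{Zhang} proved that this problem is globally well-posed; see also \cite{TVZ}. By a \emph{solution} we always mean a global solution in $C(\R;H^1)$ whose $H^1$-level Strichartz norms are finite on compact time intervals. Solutions conserve the mass and energy
\[
M(u)=\int|u|^2\,dx,\qquad E(u)=\int\tfrac12|\nabla u|^2+\tfrac16|u|^6-\tfrac14|u|^4\,dx,
\]
and the momentum $\int\Im(\bar u\nabla u)\,dx$. A solution \emph{scatters} if $e^{-it\Delta}u(t)$ converges in $H^1$ both as $t\to\infty$ and as $t\to-\infty$.

The basic examples that do not scatter are the waves $e^{i\omega t}P_\omega$, where $P_\omega\in H^1$ is a positive, radially decreasing solution to
\begin{equation}\label{soliton}
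-\Delta P_\omega+P_\omega^5-P_\omega^3+\omega P_\omega=0 .
\end{equation}
We say that $(m,e)$ is \emph{achieved by a soliton} if $(m,e)=(M(P_\omega),E(P_\omega))$ for such a ground state. By the Pohozaev identities, ground states are zeros of the virial
\[
V(f)=\int|\nabla f|^2+|f|^6-\tfrac34|f|^4\,dx .
\]

Killip, Oh, Pocovnicu, and Visan \cite{KOPV} studied the quantities
\begin{gather*}
m_0=\inf\{M(f):f\neq0,\ V(f)=0\},\qquad m_2=\inf\{M(f):E(f)<0\},\\
E^V_{\min}(m)=\inf\{E(f):M(f)=m,\ V(f)=0\},
\end{gather*}
where $f$ ranges over $H^1$ and $\inf\emptyset=\infty$. They showed that $0<m_0<m_2<\infty$; these inequalities are all that we take from their paper. Following the strategy of Kenig and Merle \cite{KM}, they then proved scattering in the region
\[
\mathcal R=\bigl\{(m,e):0<m<m_2,\ 0<e<E^V_{\min}(m)\bigr\},
\]
on which the virial is positive. They also found that only part of $\partial\mathcal R$ is achieved by solitons. The dynamics on that part are studied in \cite{AM}. Killip, Murphy, and Visan crossed all of the remaining part:

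\begin{theorem}[\cite{KMV}]\label{T}
There is an open set $\mathcal B\subseteq\R^2$ containing $\mathcal R$ such that every solution to \eqref{nls} with $(M(u),E(u))\in\mathcal B$ scatters and obeys
\begin{equation}\label{STB}
\|u\|_{L^{10}_{t,x}(\R\times\R^3)}\leq C\bigl(M(u),E(u)\bigr).
\end{equation}
Moreover:\\
{\upshape(a)} $\mathcal B\supseteq(0,m)\times(0,\infty)$ for some $m>m_0$;\\
{\upshape(b)} $\mathcal B$ contains every point of $\partial\mathcal R$ that is not achieved by a soliton.
\end{theorem}

The proof in \cite{KMV} starts from the main theorem of \cite{KOPV} and from its concentration compactness theory. That theory comprises a linear profile decomposition with a scaling parameter, the construction of small-scale nonlinear profiles, a Palais--Smale condition, and control of the spatial center. The proof continues with the classification of the zeros of $V$ on $\partial\mathcal R$ as rescaled solitons, a second profile decomposition, and a covering argument.

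We will prove Theorem~\ref{T} without any of these. The one deep input is the spacetime bound for the defocusing quintic NLS \cite{CKSTT}, which already underlies global existence for \eqref{nls}. We measure solutions in the subcritical norm
\[
\|u\|_{X(I)}:=\|u\|_{L^8_tL^4_x(I\times\R^3)},
\]
which assigns little size to concentration at small scales.

\begin{definition}
As in \cite{KMV}, $(m',e')\preccurlyeq(m,e)$ means that $m'\leq m$ and $e'\leq e$. Let $\mathcal B$ be the set of pairs $(m,e)$ for which there are $\eps>0$ and $C<\infty$ such that all solutions with $(M(u),E(u))\preccurlyeq(m+\eps,e+\eps)$ obey $\|u\|_{X(\R)}\leq C$.
\end{definition}

This set is open and contains all $\preccurlyeq$-predecessors of its points. Lemma~\ref{L:X}(i) below gives \eqref{STB} and scattering on $\mathcal B$, so the task is to show that $\mathcal B$ is large. The first step is the following reduction.

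\begin{proposition}\label{P:cc}
Let $0\leq m\leq m_2$ and $e\geq0$, and suppose $(m,e)\notin\mathcal B$. Then there is a solution $v$ with zero momentum, $(M(v),E(v))\preccurlyeq(m,e)$, and $\|v\|_{X(\R)}=\infty$, which is compact in the following sense. For any times $t_n\leq0$, there are points $x_n\in\R^3$ and a solution $w$ such that, along a subsequence,
\begin{equation}\label{AP}
v(t_n+t,\,x_n+\cdot\,)\to w(t)\quad\text{in $H^1$, for every $t\in\R$.}
\end{equation}
\end{proposition}

To prove this, we consider solutions with no incoming radiation, in the quantitative sense that $\|e^{i\tau\Delta}v(t)\|_{L^4}\lesssim\tau^{-1/4}$ for all $t\in\R$ and $\tau>0$. This condition passes to weak limits, and no nonzero scattering solution satisfies it. We can therefore minimize $M+E$ over such solutions by the direct method, and a minimizer is automatically compact.

The second step is rigidity. When $(m,e)\in\overline{\mathcal R}$, the virial identity shows that one of the limits $w$ has zero virial on a whole time interval. Comparing $w$ with $|w|$ shows that $w$ carries no current, and a Lagrange multiplier argument then identifies it as a ground state.

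Several ideas here come from earlier work. The principle that only solitons can keep zero virial on $\partial\mathcal R$, and the deduction of (a) from (b), are from \cite{KMV}. Separating a solution into radiation and a part controlled by the dispersive estimate follows Tao \cite{Tao04,Tao07}; our radiation condition is a version of the reduced Duhamel formula of \cite{TVZ08}. Compact solutions were obtained as weak limits of bounded ones, by means of profile decompositions, in \cite{DKM}. Removing the momentum by a boost is as in \cite{DHR,KOPV}, and our virial identity is a truncated interaction Morawetz identity \cite{CKSTT04,DM}.

\section{Preliminaries}

We write $\|\cdot\|_r$ for the norm in $L^r(\R^3)$. Since $\frac14s^4\leq\frac12s^2+\frac16s^6$ for all real $s$,
\begin{equation}\label{coercive}
\tfrac12\|f\|_{H^1}^2\leq M(f)+E(f)\qtq{and}V(f)\geq 2E(f)-M(f).
\end{equation}
In particular, solutions are bounded in $H^1$. Throughout this section we fix $A>0$ and consider solutions with $\|u\|_{L^\infty_tH^1_x}\leq A$. All constants may depend on $A$.

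Let $\|u\|_{S(I)}$ be the supremum of $\|u\|_{L^q_tW^{1,r}_x(I\times\R^3)}$ over $2\leq q\leq\infty$ and $\frac2q+\frac3r=\frac32$. By Sobolev embedding, it controls the norms of $u$ in $X$, $L^{10}_{t,x}$, and $L^{16}_tL^8_x$. The Strichartz inequality \cite{KT} bounds it by the $H^1$ norm of the data plus the $L^2_tW^{1,6/5}_x$ norm of the forcing term.

We use the quintic theory in the following form. It combines the $L^{10}_{t,x}$ bound for exact solutions \cite[Theorem~1.1]{CKSTT} with the long-time perturbation lemma \cite[Lemma~3.10]{CKSTT}; see also \cite[Theorem~1.4]{TV}.

\begin{theorem}[\cite{CKSTT}]\label{T:quintic}
There are $C_0,\eps_0>0$, depending only on $A$, with the following property. Suppose $u\in C(J;H^1)$ solves $(i\partial_t+\Delta)u=|u|^4u+G$ on a compact interval $J$, and that on $J\times\R^3$,
\[
\|u\|_{L^\infty_t\dot H^1_x}\leq A,\qquad\|u\|_{L^{10}_{t,x}}\leq2C_0,\qquad\|\nabla G\|_{L^2_tL^{6/5}_x}\leq\eps_0 .
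\]
Then $\|u\|_{L^{10}_{t,x}(J\times\R^3)}\leq C_0$.
\end{theorem}

This allows us to work with the norm $X$ alone. Part (i) of the next lemma is the perturbative argument of \cite{Zhang,TVZ}. Part (ii) uses an estimate of Kato \cite{Kato} and a Gronwall argument as in \cite{FXC}.

\begin{lemma}\label{L:X}
{\upshape(i)} If $\|u\|_{X(I)}\leq K$, then $\|u\|_{S(I)}\leq C(K)$. In particular, if $\|u\|_{X(\R)}\leq K$, then $\|u\|_{L^{10}_{t,x}(\R\times\R^3)}\lesssim_K1$ and $u$ scatters.\\
{\upshape(ii)} There is $\delta>0$ such that for any interval $I$ with left endpoint $t_0\in\R$,
\[
\|e^{i(t-t_0)\Delta}u(t_0)\|_{X(I)}\leq\delta\qtq{implies}\|u\|_{X(I)}\leq1 .
\]
\end{lemma}

\begin{proof}
(i) On any interval, H\"older's inequality gives
\begin{equation}\label{holder}
\begin{aligned}
\bigl\||u|^2u\bigr\|_{L^2_tW^{1,6/5}_x}&\lesssim\|u\|_X\|u\|_{L^\infty_tL^3_x}\|u\|_{L^{8/3}_tW^{1,4}_x}\lesssim\|u\|_X\|u\|_S,\\
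\bigl\||u|^4u\bigr\|_{L^2_tW^{1,6/5}_x}&\lesssim\|u\|_{L^{10}_{t,x}}^4\|u\|_{L^{10}_tW^{1,30/13}_x}\lesssim\|u\|_{L^{10}_{t,x}}^4\|u\|_S .
\end{aligned}
\end{equation}
Let $J$ be a compact interval on which $\|u\|_X\leq\eta\leq1$ and $\|u\|_{L^{10}_{t,x}}\leq2C_0$. Subdividing $J$ and using Strichartz and \eqref{holder}, we get $\|u\|_{S(J)}\lesssim1$. Thus $G=-|u|^2u$ obeys $\|\nabla G\|_{L^2_tL^{6/5}_x}\lesssim\eta$. For $\eta=\eta(A)$ small, Theorem~\ref{T:quintic} improves the bound $2C_0$ to $C_0$.

By a continuity argument, $\|u\|_{X(J)}\leq\eta$ alone therefore implies $\|u\|_{S(J)}\lesssim1$. Dividing $I$ into at most $1+(K/\eta)^8$ intervals on which $\|u\|_X\leq\eta$ gives the first claim. When $I=\R$, \eqref{holder} shows that $F(u)\in L^2_tW^{1,6/5}_x(\R\times\R^3)$, so $u$ scatters by Strichartz.

(ii) If the conclusion fails, shrink $I$ to $[t_0,t_*]$ with $\|u\|_{X(I)}=1$. We have
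\[
\|F(u(t))\|_{4/3}\leq h(t)\|u(t)\|_4,\qtq{where}h(t):=\|u(t)\|_4^2+\|u(t)\|_8^4,
\]
and $\|h\|_{L^4(I)}\lesssim1$ by (i). Duhamel's formula, the bound $\|e^{it\Delta}\|_{L^{4/3}\to L^4}\lesssim|t|^{-3/4}$, and the Hardy--Littlewood--Sobolev inequality yield
\[
\|u\|_{X([t_0,s])}\leq\delta+C\bigl\|\,h(t)\|u(t)\|_4\bigr\|_{L^{8/3}_t([t_0,s])}\qtq{for}s\in I .
\]
Choose $t_0<t_1<\dots<t_N=t_*$ with $N\lesssim1$ and $C\|h\|_{L^4([t_{k-1},t_k])}\leq\frac12$. By H\"older, the numbers $y_k=\|u\|_{X([t_0,t_k])}$ satisfy $y_0=0$ and $y_k\leq\delta+C'y_{k-1}+\frac12y_k$. Hence $1=y_N\lesssim\delta$, which is false for small $\delta$.
\end{proof}

Next we record that the nonlinear part of a solution disperses at a uniform rate under the free flow.

\begin{lemma}\label{L:disp}
There is a constant $B$ such that for all $t\geq0$ and $\tau>0$,
\[
\bigl\|e^{i\tau\Delta}u(t)-e^{i(t+\tau)\Delta}u(0)\bigr\|_4\leq B\tau^{-1/4}.
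\]
\end{lemma}

\begin{proof}
The difference has $L^2$ norm at most $2A$ and equals $-i\int_0^te^{i(t+\tau-s)\Delta}F(u(s))\,ds$. As $\|F(u)\|_1\leq\|u\|_3^3+\|u\|_5^5\lesssim1$, the dispersive estimate bounds its $L^\infty$ norm by a multiple of $\int_\tau^\infty s^{-3/2}\,ds=2\tau^{-1/2}$. Now interpolate.
\end{proof}

With $\delta$ and $B$ as in these lemmas, we fix $L>0$ so large that
\begin{equation}\label{L}
\|B\tau^{-1/4}\|_{L^8_\tau([L,\infty))}=BL^{-1/8}\leq\delta/4 .
\end{equation}
The following lemma is our only compactness tool. It extracts a single bubble, in the manner of \cite{Lions}.

\begin{lemma}\label{L:weak}
Let $m\leq m_2$, and let $u_n$ be solutions with $\limsup M(u_n)\leq m$, $\limsup E(u_n)\leq e$, and
\[
\liminf_{n\to\infty}\|e^{i\tau\Delta}u_n(0)\|_{X([0,L])}>0 .
\]
After passing to a subsequence and translating each $u_n$ in space, there is a nonzero solution $v$ with $(M(v),E(v))\preccurlyeq(m,e)$ such that, for every $t$, we have $u_n(t)\rightharpoonup v(t)$ in $H^1$ and
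\begin{equation}\label{defect}
(M+E)(v)+\tfrac12\|u_n(t)-v(t)\|_{H^1}^2\leq(M+E)(u_n)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\tau_n\in[0,L]$ so that $g_n=e^{i\tau_n\Delta}u_n(0)$ has $\liminf\|g_n\|_4>0$. Summing the Sobolev inequality over a tiling by unit cubes $Q$ gives
\[
\|g_n\|_4^4\lesssim\|g_n\|_{H^1}^2\sup_Q\|g_n\|_{L^4(Q)}^2 .
\]
By Rellich's theorem, after translating and passing to a subsequence, $g_n\rightharpoonup g\neq0$ in $H^1$ and $\tau_n\to\tau_\infty$. Then $u_n(0)\rightharpoonup e^{-i\tau_\infty\Delta}g\neq0$.

As $\partial_tu_n$ is bounded in $L^\infty_tH^{-1}_x$, Arzel\`a--Ascoli gives a subsequence such that, for every $t$, $u_n(t)$ converges weakly in $H^1$, and hence strongly in $L^5_{\mathrm{loc}}$, to some $v(t)$. Thus $v$ satisfies Duhamel's formula. Since $\|u_n(t)\|_4\lesssim1$, Lemma~\ref{L:X}(i) bounds $u_n$, and so $v$, in $S(J)$ for each compact $J$. By \eqref{holder} and Strichartz, $v\in C(\R;H^1)$. So $v$ is a nonzero solution.

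Let $r_n=u_n(t)-v(t)$. Weak convergence and the Brezis--Lieb lemma \cite{BL} give
\[
M(u_n)=M(v)+M(r_n)+o(1)\qtq{and}E(u_n)=E(v)+E(r_n)+o(1).
\]
As $M(v)>0$, for large $n$ we have $M(r_n)<m_2$ and so $E(r_n)\geq0$. This shows $(M(v),E(v))\preccurlyeq(m,e)$. Applying \eqref{coercive} to $r_n$ gives \eqref{defect}.
\end{proof}

Lastly, we localize the virial identity. The two-particle form is translation invariant, so there is no spatial center to track.

\begin{proposition}\label{P:LV}
If $v$ is a nonzero solution with zero momentum and the compactness property \eqref{AP}, then
\[
\lim_{T\to\infty}\frac1T\int_{-T}^0V(v(t))\,dt=0 .
\]
\end{proposition}

\begin{proof}
The densities $\rho=|v|^2$ and $p=\Im(\bar v\nabla v)$ obey the local conservation laws
\begin{equation}\label{local}
\partial_t\rho=-2\nabla\cdot p\qtq{and}\partial_tp_j=-\partial_kT_{jk}+\tfrac12\partial_j\Delta\rho
\end{equation}
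in the sense of distributions. Here repeated indices are summed and
\[
T_{jk}=2\Re(\partial_j\bar v\,\partial_kv)+\delta_{jk}\bigl(\tfrac23\rho^3-\tfrac12\rho^2\bigr),\qtq{so that}\int T_{jj}\,dx=2V(v).
\]
Fix $\chi\in C_c^\infty(\R^3)$ equal to $1$ on the unit ball. For $R\geq1$, let $a(x)=x\chi(x/R)$ and
\[
\mathcal I(t)=\iint a(x-y)\cdot p(t,x)\,\rho(t,y)\,dx\,dy .
\]
Then $|\mathcal I|\lesssim R$, and by \eqref{local},
\begin{align*}
\mathcal I'={}&\iint(\partial_ka_j)(x-y)\bigl[T_{jk}(x)\rho(y)-2p_j(x)p_k(y)\bigr]\,dx\,dy\\
&-\tfrac12\iint(\Delta\nabla\cdot a)(x-y)\rho(x)\rho(y)\,dx\,dy .
\end{align*}
The functions $\partial_ka_j-\delta_{jk}$ and $\Delta\nabla\cdot a$ are bounded uniformly in $R$ and vanish on $\{|x|<R\}$. Since $\int p\,dx=0$, it follows that
\[
\bigl|\mathcal I'(t)-2M(v)V(v(t))\bigr|\lesssim\iint_{|x-y|\geq R}\mu(t,x)\,\mu(t,y)\,dx\,dy,
\]
where $\mu=|\nabla v|^2+|v|^2+|v|^6$. By \eqref{AP}, the family $\{\mu(t):t\leq0\}$ is precompact in $L^1$ modulo translations. The right side therefore tends to zero as $R\to\infty$, uniformly for $t\leq0$. Average over $[-T,0]$, then send $T\to\infty$ and afterwards $R\to\infty$.
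\end{proof}

\section{Proof of Theorem~\ref{T}}

We begin by constructing the compact solution.

\begin{proof}[Proof of Proposition~\ref{P:cc}]
Take $A^2=2(m+e+2)$. By \eqref{coercive}, the results of the previous section apply to all solutions below. Let $\mathcal N$ be the set of nonzero solutions $v$ with $(M(v),E(v))\preccurlyeq(m,e)$ and
\begin{equation}\label{NR}
\|e^{i\tau\Delta}v(t)\|_4\leq B\tau^{-1/4}\qtq{for all}t\in\R\text{ and }\tau>0 .
\end{equation}
Condition \eqref{NR} is preserved by spacetime translations, Galilei boosts, and weak limits.

\smallskip
\emph{Step 1: $\mathcal N$ is not empty.} As $(m,e)\notin\mathcal B$, there are solutions $u_n$ with $(M(u_n),E(u_n))\preccurlyeq(m+\frac1n,e+\frac1n)$ and $\|u_n\|_{X(\R)}^8>4n^2$. Replacing $u_n(t)$ by $\overline{u_n(-t)}$ if necessary, we find $n$ non-overlapping compact intervals in $[0,\infty)$ on each of which $\|u_n\|_X^8=2n$. The free waves $z_n(t)=e^{it\Delta}u_n(0)$ are bounded in $X(\R)$, so one of these intervals, $I_n$, satisfies $\|z_n\|_{X(I_n)}^8\lesssim1/n$.

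Let $t_n$ divide $I_n$ into two intervals on each of which $\|u_n\|_X^8=n$. Both have length $\gtrsim n$, because $\|u_n(t)\|_4\lesssim1$. Let $T_n$ be the length of the later one. For large $n$, Lemma~\ref{L:X}(ii) gives the first inequality below, while Lemma~\ref{L:disp} and \eqref{L} give the second:
\[
\|e^{i\tau\Delta}u_n(t_n)\|_{X([0,T_n])}>\delta,\qquad\|e^{i\tau\Delta}u_n(t_n)\|_{X([L,T_n])}\leq\tfrac\delta4+o(1).
\]
Thus Lemma~\ref{L:weak} applies to $u_n(t_n+\cdot)$ and produces a nonzero limit $v$ with $(M(v),E(v))\preccurlyeq(m,e)$.

Along a further subsequence, $\|z_n(t_n+s)\|_4\to0$ for almost every $s\in\R$. For each $t\in\R$ and almost every $\tau>0$, Lemma~\ref{L:disp} now gives
\[
\|e^{i\tau\Delta}v(t)\|_4\leq\liminf_{n\to\infty}\|e^{i\tau\Delta}u_n(t_n+t)\|_4\leq B\tau^{-1/4}.
\]
By continuity in $\tau$, \eqref{NR} holds. So $v\in\mathcal N$.

\smallskip
\emph{Step 2: Each $v\in\mathcal N$ has $\|v\|_{X(\R)}=\infty$ and, after a time translation, satisfies}
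\begin{equation}\label{gap}
\|e^{i\tau\Delta}v(t)\|_{X([0,L])}\geq\delta/2\qtq{for all}t\leq0 .
\end{equation}
If $\|v\|_{X(\R)}$ were finite, then $e^{-it\Delta}v(t)$ would converge in $H^1$ as $t\to-\infty$. Taking $\tau=-t$ in \eqref{NR} shows that the limit would be zero, and so $M(v)=0$. This proves the first claim.

If the inequality in \eqref{gap} failed along a sequence $t_k\to-\infty$, then \eqref{NR} and \eqref{L} would give $\|e^{i\tau\Delta}v(t_k)\|_{X([0,\infty))}\leq\delta$. By Lemma~\ref{L:X}(ii), $\|v\|_{X([t_k,\infty))}\leq1$ for all $k$, contradicting the first claim.

\smallskip
\emph{Step 3: Minimization.} Take a sequence in $\mathcal N$ along which $M+E$ tends to its infimum over $\mathcal N$, translated in time so that each term obeys \eqref{gap}. Lemma~\ref{L:weak} produces a limit $v\in\mathcal N$, which is a minimizer by \eqref{defect}. Translate it in time so that it also obeys \eqref{gap}.

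Given $t_n\leq0$, we may apply Lemma~\ref{L:weak} to $v(t_n+\cdot)$. The limit $w$ belongs to $\mathcal N$, so $(M+E)(w)\geq(M+E)(v)$. Then \eqref{defect} forces strong convergence, which is \eqref{AP}.

Finally, let $\xi=-M(v)^{-1}\int\Im(\bar v\nabla v)\,dx$. The boosted solution $e^{ix\cdot\xi-it|\xi|^2}v(t,x-2t\xi)$ has mass $M(v)$ and energy $E(v)-\frac12|\xi|^2M(v)$, so it belongs to $\mathcal N$. Minimality gives $\xi=0$.
\end{proof}

We turn to rigidity. The definition of $\mathcal R$ enters through the following consequence of scaling; compare \cite[Section~5]{KOPV}.

\begin{lemma}\label{L:V}
If $(m,e)\in\overline{\mathcal R}$ and $f\in H^1$ obeys $(M(f),E(f))\preccurlyeq(m,e)$, then $V(f)\geq0$.
\end{lemma}

\begin{proof}
For $g\neq0$, the functions $g_\lambda(x)=\lambda^{3/2}g(\lambda x)$ have the same mass as $g$. They satisfy $\lambda\partial_\lambda E(g_\lambda)=V(g_\lambda)$, and $V(g_\lambda)\to\infty$ as $\lambda\to\infty$. Increasing $\lambda$ from $1$ to the first zero of $V(g_\lambda)$, we see that
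\begin{equation}\label{neg}
V(g)<0\qtq{implies}E^V_{\min}(M(g))<E(g).
\end{equation}

Suppose $V(f)<0$. Replacing $f$ by $f_\lambda$ with $\lambda$ slightly larger than $1$, we may assume $E(f)<e$. The rescaling $f^b(x)=b^{-1/2}f(x/b)$ preserves $\|\nabla f\|_2$ and $\|f\|_6$, multiplies $\|f\|_4^4$ by $b$, and multiplies the mass by $b^2$. Hence there are $b_0\in(0,1)$ and $e_0<e$ such that $V(f^b)<0$ and $E(f^b)\leq e_0$ for all $b\geq b_0$. By \eqref{neg}, $E^V_{\min}<e_0$ on $[b_0^2M(f),\infty)$. As $b_0^2M(f)<m$, a neighborhood of $(m,e)$ misses $\mathcal R$, which is a contradiction.
\end{proof}

\begin{lemma}\label{L:rigid}
Let $(m,e)\in\overline{\mathcal R}$. Suppose $w$ is a nonzero solution such that $(M(w),E(w))\preccurlyeq(m,e)$ and $V(w(t))=0$ for all $t\in[-1,0]$. Then $(m,e)$ is achieved by a soliton.
\end{lemma}

\begin{proof}
Throughout, $t\in[-1,0]$. With $p=\Im(\bar w\nabla w)$, we have almost everywhere
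\[
\bigl|\nabla|w|\bigr|\leq|\nabla w|\qtq{and}|p|^2=|w|^2\bigl(|\nabla w|^2-\bigl|\nabla|w|\bigr|^2\bigr).
\]
Thus Lemma~\ref{L:V} applies to $|w(t)|$ and gives $0\leq V(|w(t)|)\leq V(w(t))=0$. Equality forces $p=0$, so by \eqref{local} the function $f=|w(t)|$ does not depend on $t$. Since $w\in L^2_tW^{1,6}_x$ locally in time, $f\in W^{1,6}$. In particular, $f$ is H\"older continuous and vanishes at infinity.

By Lemma~\ref{L:V}, $f$ minimizes $V$ under the constraints $E\leq e$ and $M\leq m$. We now use John's multiplier argument \cite{John}. Consider the gradients at $f$, in $H^1(\R^3;\R)$, of $V$ and of the active constraints. Their convex hull contains zero: otherwise, a small step in the direction opposite to its point of least norm would decrease all of these functionals, making $V$ negative without violating either constraint. Therefore $\alpha V'(f)+\beta E'(f)+\gamma M'(f)=0$ for some $\alpha,\beta,\gamma\geq0$ with sum $1$, where
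\begin{equation}\label{slack}
\beta\,(E(f)-e)=\gamma\,(M(f)-m)=0 .
\end{equation}
Written out, the equation is
\begin{equation}\label{EL}
(2\alpha+\beta)\Delta f=(6\alpha+\beta)f^5-(3\alpha+\beta)f^3+2\gamma f .
\end{equation}
Here $2\alpha+\beta>0$, because $f\neq0$. Elliptic regularity and the strong maximum principle show that $f$ is $C^2$ and everywhere positive.

The function $\zeta=w(t)/f\in H^1_{\mathrm{loc}}$ has modulus one and $\bar\zeta\nabla\zeta=ip/f^2=0$, so it is constant in $x$. Substituting $w=\zeta(t)f$ into \eqref{nls} shows that $f$ solves \eqref{soliton} for some $\omega\in\R$. Pairing that equation with $f$ and using $V(f)=0$ gives $\omega M(f)=\frac14\|f\|_4^4$, so $\omega>0$. For $\omega>0$, every positive solution of \eqref{soliton} that vanishes at infinity is radially decreasing about some point \cite{GNN}. So $f$ is a translate of a ground state.

Eliminating $\Delta f$ between \eqref{soliton} and \eqref{EL} yields
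\[
4\alpha f^4-\alpha f^2+2\gamma-(2\alpha+\beta)\omega=0\quad\text{on }\R^3 .
\]
Since $f$ takes infinitely many values, $\alpha=0$ and $2\gamma=\beta\omega$. Hence $\beta$ and $\gamma$ are both positive, and \eqref{slack} gives $(M(f),E(f))=(m,e)$.
\end{proof}

The next two propositions complete the proof of Theorem~\ref{T}.

\begin{proposition}\label{P:b}
Every $(m,e)\in\overline{\mathcal R}\setminus\mathcal B$ is achieved by a soliton. Consequently, $\mathcal R\subseteq\mathcal B$ and {\upshape(b)} holds.
\end{proposition}

\begin{proof}
Let $v$ be the solution from Proposition~\ref{P:cc}. By Lemma~\ref{L:V}, $V(v(t))\geq0$ for all $t$. Proposition~\ref{P:LV} therefore provides times $t_n\leq0$ with $\int_{-1}^0V(v(t_n+t))\,dt\to0$. The limit $w$ in \eqref{AP} has the same mass and energy as $v$. By Fatou's lemma and continuity, $V(w(t))=0$ on $[-1,0]$. Lemma~\ref{L:rigid} now gives the first claim.

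As $V(P_\omega)=0$, we have $E(P_\omega)\geq E^V_{\min}(M(P_\omega))$. So no point of $\mathcal R$ is achieved by a soliton, and $\mathcal R\subseteq\mathcal B$.
\end{proof}

\begin{proposition}\label{P:a}
There is $m>m_0$ such that $(m,e)\in\mathcal B$ for every $e>0$. Consequently, {\upshape(a)} holds.
\end{proposition}

\begin{proof}
Set $e_*=m_2$. The point $(m_0,e_*)$ lies in $\overline{\mathcal R}$, since $\mathcal R\supseteq(0,m_0)\times(0,\infty)$. It is not achieved by a soliton, because $V=0$ implies $2E\leq M$ by \eqref{coercive}. Thus it belongs to $\mathcal B$. As $\mathcal B$ is open, $(m,e_*)\in\mathcal B$ for some $m$ with $m_0<m<m_2$.

Suppose $(m,e)\notin\mathcal B$ for some $e>0$, and let $v$ be the solution from Proposition~\ref{P:cc}. Averaging $V(v(t))\geq2E(v)-M(v)$ in time and using Proposition~\ref{P:LV}, we find $2E(v)\leq M(v)\leq m$. Hence $(M(v),E(v))\preccurlyeq(m,e_*)$, and so $\|v\|_{X(\R)}<\infty$. This contradicts the choice of $v$.
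\end{proof}

\end{document}
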